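\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{The Worst-Case Convergence Factor\\ of Windowed Anderson Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
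De Sterck and He wrote AA($m$), Anderson acceleration with window size $m$, as a fixed-point iteration $\z_{k+1}=\Psi(\z_k)$ and asked for its worst-case root-linear convergence factor. We determine this factor, for every $m$, on the class of symmetric iteration matrices with spectrum in $[0,\lambda]$. It is the number $\gamma\in(0,1)$ for which the matrix $(\gamma^{|i-j|})$ of order $m+2$ has smallest eigenvalue $1-\lambda$. As $\lambda\to1$ the speedup over the underlying iteration tends to $1+\cos(\pi/(m+2))$, so no fixed window gives the square-root acceleration of Krylov methods. We also show that AA($m$) converges for all symmetric matrices with spectrum in $(-m-1,1)$, and that the left endpoint is sharp. For indefinite and nonsymmetric matrices we express the limit of the worst-case factor as $m\to\infty$ through a conformal map. With the usual single initial guess, the exact factor remains sharp for linear problems when $m=1$, and for gradient descent on strongly convex functions for every $m$. Finally, for $m\ge2$ in dimension at least two, $\Psi$ is continuous at its fixed point only if the underlying iteration is locally affine.
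\end{abstract}

\noindent\textbf{Key words.} Anderson acceleration, root-linear convergence, asymptotic convergence factor, Toeplitz matrix, numerical range

\smallskip
\noindent\textbf{AMS subject classifications.} 65B05, 65F10, 65H10, 65K10

\section{Introduction}
We study how much Anderson acceleration can be guaranteed to speed up a fixed-point iteration
\begin{equation}\label{FP}
x_{k+1}=q(x_k),\qquad x_k\in\R^n. \tag{FP}
\end{equation}
Throughout, $q$ is continuously differentiable near a fixed point $x^*$, $M=q'(x^*)$, and $A=I-M$ is nonsingular. We write $r(x)=x-q(x)$ and $r_k=r(x_k)$, and all norms are Euclidean. The \emph{linear case} is $q(x)=Mx+b$. Anderson acceleration with window size $m\ge1$ \cite{Anderson}, or AA($m$), is the iteration
\begin{equation}\label{AAm}
x_{k+1}=q(x_k)+\sum_{i=1}^{\min(k,m)}\beta_i^{(k)}\big(q(x_k)-q(x_{k-i})\big),
\end{equation}
where $\boldsymbol\beta^{(k)}$ is the coefficient vector of least norm that minimizes the norm of
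\begin{equation}\label{yk}
y_k=r_k+\sum_{i=1}^{\min(k,m)}\beta_i^{(k)}(r_k-r_{k-i}).
\end{equation}
Thus $y_k$ is the point nearest to the origin in the affine hull of the stored residuals.

De Sterck and He \cite{DH} collect the window in a vector $\z_k=(x_{k+m},\dots,x_k)$ and write \eqref{AAm}, for $k\ge m$, as
\begin{equation}\label{AA}
\z_{k+1}=\Psi(\z_k), \tag{AA}
\end{equation}
with fixed point $\z^*=(x^*,\dots,x^*)$. An \emph{orbit} of $\Psi$ starts from arbitrary points $x_0,\dots,x_m$. The sequences generated by \eqref{AAm} from a \emph{single initial guess} $x_0$ are particular orbits.

\begin{definition}[worst-case factor \cite{DH}]
The r-linear convergence factor of a sequence is $\limsup_k\|x_k-x^*\|^{1/k}$. Its supremum over the orbits of $\Psi$ that converge to $\z^*$ is denoted by $\rho_{\Psi,x^*}$. In the linear case we take the supremum over all orbits, which makes no difference when the result is less than $1$.
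\end{definition}

For \eqref{FP} the corresponding number is the spectral radius of $M$, by Ostrowski's theorem \cite{OR}. That theorem does not apply to \eqref{AA}, because $\Psi$ is not differentiable at $\z^*$ \cite{DH}. A small example shows the kind of orbit that determines $\rho_{\Psi,x^*}$.

\begin{problem}\label{prob}
Let $q(x)=\lambda x$ on $\R^2$, with $0<\lambda<1$, and let $m=1$. Let $U$ be the rotation by the angle $\arctan\sqrt{1-\lambda}$, and put $\gamma=\lambda/\sqrt{2-\lambda}$. Then the spiral $x_k=\gamma^kU^kx_0$ is an orbit of $\Psi$.
\end{problem}

We will see that no symmetric matrix with spectrum in $[0,\lambda]$ has a slower orbit, and that spirals in $\R^{m+1}$ play the same role for AA($m$).

Let us review the earlier results. With an unlimited window, AA is essentially GMRES in the linear case \cite{WN}. For finite windows, Toth and Kelley \cite{TK} bounded the factor by $\|M\|$ when $\|M\|<1$, and Evans et al.\ \cite{EPRX} described the gain in a single step. De Sterck and He \cite{DH} proved that $\Psi$ is Lipschitz continuous and directionally differentiable at $\z^*$ for $m=1$. For $m\ge2$ they obtained continuity in the linear case only, and directional derivatives for nonlinear $q$ only in directions satisfying a rank condition. They left the value of $\rho_{\Psi,x^*}$ open; see also \cite{DHK}, and \cite{KDS} for exact factors of a restarted variant.

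Garner, Lerman, and Zhang \cite{GLZ} gave the first bound below $\|M\|$, for symmetric contractions. Their bound does not depend on $m$, and they conjectured that it can be improved. For $M=\lambda I$ it equals $\lambda(2-\lambda)^{-1/4}$. Lerman and Zhang \cite{LZ} characterized the contractions for which every AA($m$) sequence has a factor below $\|M\|$. They also gave explicit bounds from polynomial certificates, proved that the factor never exceeds the numerical radius of $M$, and asked whether a fixed window can gain a term of order $\sqrt{1-\|M\|}$ on spectral regions with cusps. Quartz, Liu, and De Sterck \cite{QLD} found the Lipschitz constants that ensure global convergence of AA(1), and constructed divergent examples for $m\ge2$. Their local bound for AA(1) equals $\lambda/\sqrt{2-\lambda}$ when $M=\lambda I$, and $\lambda\sqrt{3/(4-\lambda)}$ when $M$ is symmetric with extreme eigenvalues $0$ and $\lambda$. To our knowledge, no exact worst-case factor between $0$ and $\|M\|$ has been established for a sliding window.

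Our main result, Theorem~\ref{thm:main}, gives the exact factor for semidefinite $M$ and every $m$, including matrices that are not contractions. Theorem~\ref{thm:large} gives the exact limit for large windows without assuming definiteness or symmetry. The upper bounds hold for all orbits, hence for a single initial guess, while the extremal orbits use a general first window. Theorems~\ref{thm:single1} and~\ref{thm:singlem} recover the lower bound from a single initial guess, for linear problems when $m=1$ and for nonlinear gradient maps when $m$ is arbitrary. We have not proved it for linear problems with a single initial guess and $m\ge2$.

Section~\ref{sec:linear} treats the linear case. Section~\ref{sec:nonlinear} transfers the upper bounds to nonlinear $q$ and settles the two cases of the regularity of $\Psi$ that \cite{DH} left undecided. Section~\ref{sec:single} concerns a single initial guess, and Section~\ref{sec:concl} concludes. The three longest proofs are in the appendices.

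\section{Analysis of $\rho_{\Psi,x^*}$ for AA($m$) in the linear case}\label{sec:linear}
Table~\ref{tab} lists the results of this section. We write $W(M)=\{u^*Mu:\ u\in\C^n,\ \|u\|=1\}$ for the numerical range.

\begin{table}[h]
\centering
\caption{Supremum of $\rho_{\Psi,x^*}$ over classes of matrices of arbitrary order. The number $\gamma_m(\lambda)$ is defined by \eqref{gamma}, and the conformal map $\varphi$ in Section~\ref{sec:large}.}\label{tab}
\smallskip
\begin{tabular}{|l|c|c|}
\hline
class of $M$ & window size $m$ & limit as $m\to\infty$\\ \hline
symmetric, spectrum in $[0,\lambda]$, $\lambda<1$ & $\gamma_m(\lambda)$ & $\lambda/(2-\lambda)$\\ \hline
symmetric, spectrum in $[\lambda,0]$ & $\gamma_m(\lambda)$ & $|\lambda|/(2-\lambda)$\\ \hline
symmetric, $\|M\|\le c<1$ & bounds & $\tan(\pi c/4)$\\ \hline
$W(M)\subset\Omega$, $0$ interior to $\Omega$ & bounds & $\varphi^{-1}(1)$\\ \hline
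\end{tabular}
\end{table}

\subsection{Upper bounds from the numerical range}
Since $y_k$ is an orthogonal projection of the origin, for $k\ge m$ we have
\begin{equation}\label{orth}
\ip{y_k}{r_{k-i}}=\|y_k\|^2,\qquad i=0,\dots,m.
\end{equation}
In the linear case $r_k=A(x_k-x^*)$, so errors and residuals have the same convergence factor, and
\begin{equation}\label{step}
r_{k+1}=My_k.
\end{equation}
These identities are also the starting point of \cite{GLZ,LZ}. We will use the following converse of \eqref{orth}.

\begin{lemma}\label{lem:foot}
If $y\ne0$ lies in $\spn(r_{k-m},\dots,r_k)$ and $\ip{y}{r_{k-i}}=\|y\|^2$ for $i=0,\dots,m$, then $y=y_k$.
\end{lemma}
\begin{proof}
Write $y=\sum_i\alpha_ir_{k-i}$. The inner product with $y$ gives $\sum_i\alpha_i=1$. So $y$ belongs to the affine hull, and it is orthogonal to all differences of the residuals.
\end{proof}

\begin{definition}
A real polynomial $f(\zeta)=\sum_{j=1}^{m+1}c_j\zeta^j$ is \emph{admissible} for $M$ if $\re\big(wf(\zeta)\big)\le1$ for all $w\in W(M)$ and all $|\zeta|=1$.
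\end{definition}

The next proposition sums the identities \eqref{orth} over the whole history with weights taken from $f$. This is a frequency-domain multiplier argument, of the kind used for stationary methods in \cite{LRP}. We allow errors in \eqref{step}, for use in Section~\ref{sec:nonlinear}.

\begin{proposition}\label{prop:est}
Let $f$ be admissible for $M$, and let $\sigma>0$ satisfy $f(\sigma)>1$. Let $r_0,\dots,r_{K+1}\in\R^n$, and for $m\le k\le K$ let $y_k$ be the point of least norm in $\aff(r_{k-m},\dots,r_k)$. Put $e_k=r_k$ for $k\le m$ and $e_{k+1}=r_{k+1}-My_k$ for $k\ge m$. With $\|r\|_\sigma^2=\sum_{k=0}^{K+1}\sigma^{-2k}\|r_k\|^2$,
\[
\|r\|_\sigma\le\Gamma\|e\|_\sigma,\qquad \Gamma=1+\frac{\|M\|\sum_j|c_j|}{f(\sigma)-1}.
\]
In particular, $\rho_{\Psi,x^*}\le\sigma$ in the linear case.
\end{proposition}
\begin{proof}
Set $y_k=0$ for $k<m$ and $k>K$, so that $r_{k+1}=My_k+e_{k+1}$ for $-1\le k\le K$. Put $u_k=\sigma^{-k}y_k$ and $\|u\|^2=\sum_k\|u_k\|^2$. By \eqref{orth},
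\[
\|y_k\|^2=\ip{y_k}{My_{k-j}}+\ip{y_k}{e_{k-j+1}},\qquad m\le k\le K,\quad 1\le j\le m+1.
\]
Multiply by $c_j\sigma^{j-2k}$, sum over $j$ and $k$, and apply the Cauchy--Schwarz inequality to the last term:
\[
f(\sigma)\|u\|^2\le\sum_{j,k}c_j\ip{u_k}{Mu_{k-j}}+\sigma\sum_j|c_j|\,\|u\|\,\|e\|_\sigma .
\]
Let $\hat u(\zeta)=\sum_ku_k\zeta^k$. The double sum is the mean of $\re\big(f(\zeta)\,\hat u(\zeta)^*M\hat u(\zeta)\big)$ over the unit circle. By admissibility it is at most the mean of $\|\hat u\|^2$, which is $\|u\|^2$. Hence $(f(\sigma)-1)\|u\|\le\sigma\sum_j|c_j|\,\|e\|_\sigma$. The estimate now follows from $\|r\|_\sigma\le\sigma^{-1}\|M\|\,\|u\|+\|e\|_\sigma$. In the linear case $e_k=0$ for $k>m$, so $\sigma^{-k}\|r_k\|$ is bounded.
\end{proof}

The choice $f(\zeta)=\zeta/\max_{w\in W(M)}|w|$ gives the numerical radius bound of \cite{LZ}.

\subsection{The exact factor for symmetric $M$}
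Let $K_m(\gamma)=(\gamma^{|i-j|})_{i,j=0}^{m+1}$ be the Kac--Murdock--Szeg\H{o} matrix of order $m+2$ \cite{KMS}. For $0\le\gamma<1$, direct multiplication shows that
\begin{equation}\label{inv}
(1-\gamma^2)K_m(\gamma)^{-1}=(1-\gamma)^2I+\gamma L+\gamma(1-\gamma)\diag(1,0,\dots,0,1),
\end{equation}
where $L$ is the Laplacian of the path with $m+2$ vertices. In particular $K_m(\gamma)$ is positive definite. Define $\gamma=\gamma_m(\lambda)$ by
\begin{equation}\label{gamma}
1-\lambda=\begin{cases}\lambda_{\min}\big(K_m(\gamma)\big),\quad 0<\gamma<1,&\text{if }0<\lambda<1,\\[2pt]
\lambda_{\max}\big(K_m(\gamma)\big),\quad \gamma>0,&\text{if }\lambda<0.\end{cases}
\end{equation}

\begin{lemma}\label{lem:mono}
The smallest eigenvalue of $K_m(\gamma)$ decreases strictly from $1$ to $0$ on $[0,1]$. The largest increases strictly from $1$ to $\infty$ on $[0,\infty)$ and equals $m+2$ at $\gamma=1$. Hence $\gamma_m(\lambda)$ is well defined and continuous in $\lambda$.
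\end{lemma}
\begin{proof}
Let $0<\gamma\le1$, $0\le s<1$, and $\mu=\lambda_{\min}(K_m(\gamma))<1$. Then $K_m(s\gamma)-\mu I$ is the entrywise product of the positive definite matrix $K_m(s)$ and the positive semidefinite matrix $K_m(\gamma)-\mu I$, whose diagonal is positive. By the Schur product theorem it is positive definite. The monotonicity of the largest eigenvalue follows from the Perron--Frobenius theorem. Finally, $K_m(0)=I$ and $K_m(1)$ is the matrix of ones.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lambda<1$, $\lambda\ne0$, and let $M$ be symmetric with spectrum in the closed interval with endpoints $-\lambda/(m+1)$ and $\lambda$. Then, in the linear case,
\[
\rho_{\Psi,x^*}\le\gamma_m(\lambda).
\]
If $\lambda$ is an eigenvalue of $M$ of multiplicity at least $m+1$, then equality holds, and some orbit satisfies $\|r_k\|=\gamma_m(\lambda)^k\|r_0\|\ne0$ for all $k$.
\end{theorem}
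\begin{proof}
Write $\gamma=\gamma_m(\lambda)$.

\emph{Upper bound.} Let $\sigma>\gamma$, with $\sigma<1$ if $\lambda>0$. Let $\mu$ be the smallest eigenvalue of $K_m(\sigma)$ if $\lambda>0$ and the largest if $\lambda<0$, and let $v$ be a real unit eigenvector for $\mu$. Define
\[
p(\zeta)=\sum_{i=0}^{m+1}v_i\zeta^i,\qquad f(\zeta)=-\frac2\lambda\sum_{j=1}^{m+1}\Big(\sum_iv_iv_{i+j}\Big)\zeta^j .
\]
On the unit circle, $\lambda\re f=1-|p|^2$, and this lies in $[-(m+1),1]$ because $|p|^2\le m+2$. Every $w\in W(M)$ has the form $s\lambda$ with $-1/(m+1)\le s\le1$, so $f$ is admissible. Moreover,
\[
f(\sigma)=\frac{1-v^TK_m(\sigma)v}{\lambda}=\frac{1-\mu}{\lambda}>1
\]
by Lemma~\ref{lem:mono}. Proposition~\ref{prop:est} gives $\rho_{\Psi,x^*}\le\sigma$, and we let $\sigma\downarrow\gamma$.

\emph{Lower bound.} By \eqref{gamma}, the Toeplitz matrix
\[
G=\lambda^{-1}\big(K_m(\gamma)-(1-\lambda)I\big)
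\]
is positive semidefinite and singular. Its diagonal entries are $1$, and its other entries are $\gamma^{|i-j|}/\lambda$. Every nonzero null vector of $G$ has a nonzero last entry. For $\lambda>0$ this holds because it is an eigenvector of the unreduced tridiagonal matrix \eqref{inv}, and for $\lambda<0$ because it is a multiple of the Perron vector. The leading block of order $m+1$ of $G$ is therefore positive definite.

It follows that $G$ is the Gram matrix of unit vectors $u_0,\dots,u_{m+1}$ in an $(m+1)$-dimensional subspace $H$ of the $\lambda$-eigenspace, and that $u_0,\dots,u_m$ is a basis of $H$. As $G$ is Toeplitz, $Uu_j=u_{j+1}$ for $0\le j\le m$ defines an orthogonal map of $H$. Put
\begin{equation}\label{spiral}
y_k=\gamma^kU^ku_0,\qquad r_{k+1}=\lambda y_k,\qquad k\ge-1.
\end{equation}
Any $m+1$ consecutive $r_k$ form a basis of $H$, and for $1\le j\le m+1$,
\[
\ip{y_k}{r_{k-j+1}}=\lambda\gamma^{2k-j}\ip{u_j}{u_0}=\gamma^{2k}=\|y_k\|^2 .
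\]
By Lemma~\ref{lem:foot} and \eqref{step}, $x_k=x^*+A^{-1}r_k$ is an orbit of $\Psi$.
\end{proof}

\begin{corollary}\label{cor:speed}
We have $\gamma_1(\lambda)=|\lambda|/\sqrt{2-\lambda}$. For every $m$,
\[
\gamma_m(\lambda)>\frac{|\lambda|}{2-\lambda}=\lim_{m\to\infty}\gamma_m(\lambda),
\qquad\text{and}\qquad
\lim_{\lambda\uparrow1}\frac{1-\gamma_m(\lambda)}{1-\lambda}=1+\cos\frac{\pi}{m+2}.
\]
\end{corollary}
\begin{proof}
For $m=1$ the eigenvectors in \eqref{gamma} have the form $(a,b,a)$, which leads to $\lambda(\lambda+\gamma^2)=2\gamma^2$. For $0<\gamma<1$, the eigenvalues of the right-hand side of \eqref{inv} lie strictly between $(1-\gamma)^2$ and $(1+\gamma)^2$, by irreducible diagonal dominance. They approach both endpoints as $m\to\infty$: the largest eigenvalue of $L$ is $2+2\cos(\pi/(m+2))$, and $L$ annihilates the constant vector. So the extreme eigenvalues of $K_m(\gamma)$ tend to $(1\mp\gamma)/(1\pm\gamma)$ from inside. With Lemma~\ref{lem:mono}, this proves the inequality and the first limit. As $\lambda\uparrow1$ we have $\gamma_m(\lambda)\to1$, so the right-hand side of \eqref{inv} tends to $L$ and $(1-\gamma_m^2)/(1-\lambda)\to\lambda_{\max}(L)$.
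\end{proof}

For example, at $\lambda=0.9$ the factors are $\gamma_1\approx0.858$ and $\gamma_2\approx0.842$, and their limit is approximately $0.818$. With $\kappa=1/(1-\lambda)$, the limit $\lambda/(2-\lambda)$ equals $(\kappa-1)/(\kappa+1)$, the classical factor of steepest descent. No fixed window reaches this value, and the worst-case factor is far from the Krylov factor $(\sqrt\kappa-1)/(\sqrt\kappa+1)$ when $\kappa$ is large. The window does, however, enlarge the range of convergence.

\begin{corollary}\label{cor:range}
If $M$ is symmetric with spectrum in $(-m-1,1)$, then $\rho_{\Psi,x^*}<1$ in the linear case. If $M$ is symmetric with an eigenvalue $\lambda\le-m-1$ of multiplicity at least $m+1$, then some orbit does not converge to $\z^*$.
\end{corollary}
\begin{proof}
For $\lambda<0$, Lemma~\ref{lem:mono} shows that $\gamma_m(\lambda)<1$ exactly when $\lambda>-m-1$. For the first claim, apply Theorem~\ref{thm:main} with $\lambda$ slightly larger than $-m-1$. For the second, use the orbit \eqref{spiral}.
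\end{proof}

Thus AA($m$) applied to Richardson's iteration $q(x)=x-\omega(Bx-b)$, with $B$ symmetric positive definite, converges whenever $0<\omega\|B\|<m+2$. Without acceleration the condition is $0<\omega\|B\|<2$.

\subsection{Indefinite and nonsymmetric $M$}\label{sec:large}
Spirals also exist for normal matrices. The equations \eqref{mom} below are analogous to the moment equations with which \cite{LZ} detects sequences on which AA($m$) coincides with \eqref{FP}. Here the phases $\zeta_l$ are not tied to the phases of the eigenvalues.

\begin{lemma}\label{lem:spiral}
Let $(\zeta_l,\lambda_l,\omega_l)$, $l=1,\dots,m+1$, be a family closed under complex conjugation. Suppose that the $\zeta_l$ are distinct points of the unit circle, $\lambda_l\in\C\setminus\{0,1\}$, $\omega_l>0$, $\sum_l\omega_l=1$, and, for some $\rho>0$,
\begin{equation}\label{mom}
\sum_l\omega_l\lambda_l\zeta_l^{\,j}=\rho^j,\qquad j=1,\dots,m+1.
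\end{equation}
Then a real normal matrix with eigenvalues $\lambda_l$ has an orbit with $\|r_k\|=\rho^k\|r_0\|\ne0$.
\end{lemma}
\begin{proof}
Let $H$ be the real space of vectors in $\C^{m+1}$ that have conjugate entries at conjugate nodes, with inner product $\sum_l\omega_l\bar u_lv_l$. On $H$ the map $M=\diag(\lambda_l)$ is normal. Put $y_k=(\rho^k\zeta_l^{-k})_l$ and $r_{k+1}=My_k$. Any $m+1$ consecutive $r_k$ form a basis of $H$, by the Vandermonde determinant. By \eqref{mom}, $\ip{y_k}{My_{k-j}}=\rho^{2k}=\|y_k\|^2$ for $1\le j\le m+1$. Now apply Lemma~\ref{lem:foot}.
\end{proof}

\begin{remark}
Let $m=1$, and let $M$ be symmetric with extreme eigenvalues $a<0<b<1$, where $3/5\le|a|/b\le5/3$. Then $\rho_{\Psi,x^*}$ is the root $\rho\in(0,1)$ of
\[
f(\rho):=\frac{\rho^2+\rho}{2b}+\frac{\rho^2-\rho}{2a}=1,
\]
with no assumption on multiplicities. Indeed, the restriction on $|a|/b$ makes $\re f(e^{i\theta})$ decrease from $1/b$ to $1/a$ on $[0,\pi]$, so $f$ is admissible, and $f$ is increasing on $[0,1]$. For the lower bound, use Lemma~\ref{lem:spiral} with nodes $1,-1$, eigenvalues $b,a$, and the two terms of $f(\rho)$ as weights.
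\end{remark}

Let $\Omega\ne\{0\}$ be a compact convex subset of $\{\re w<1\}$ that contains $0$ and is symmetric about the real axis. Its polar
\[
\Omega^\circ=\{z\in\C:\ \re(wz)<1\text{ for all }w\in\Omega\}
\]
is a convex domain, different from $\C$, that contains $0$ and $1$. Let $\varphi$ be the conformal map of the unit disk $\D$ onto $\Omega^\circ$ with $\varphi(0)=0$ and $\varphi'(0)>0$. It is real and increasing on $(-1,1)$. Let $\rho_m(\Omega)$ be the supremum of $\rho_{\Psi,x^*}$ for linear AA($m$) over all real matrices, of any order, with $W(M)\subset\Omega$.

\begin{theorem}\label{thm:large}
We have $\limsup_{m\to\infty}\rho_m(\Omega)\le\varphi^{-1}(1)$. If $0$ is an interior point of $\Omega$, or if $\Omega=[a,b]$ with $a<0<b$, then
\[
\lim_{m\to\infty}\rho_m(\Omega)=\varphi^{-1}(1).
\]
For $\Omega=[a,b]$ the limit is $\sin\alpha/\sin(\alpha+\vartheta_0)$, where $\vartheta_0=\pi b/(b-a)$ and $\alpha=|a|\vartheta_0/2$. In particular, it is $\tan(\pi c/4)$ for symmetric matrices with $\|M\|\le c<1$.
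\end{theorem}
\begin{proof}
See Appendix~\ref{app:large}.
\end{proof}

\section{Analysis of $\Psi(\z)$ in the nonlinear case}\label{sec:nonlinear}
\subsection{Local convergence}
Let $w_k=\max_{0\le i\le m}\|r_{k-i}\|$, and consider the condition
\begin{equation}\label{tame}
\sum_{i=1}^m|\beta_i^{(k)}|\,\|r_k-r_{k-i}\|\le C_0w_k\qquad\text{for all }k\ge m.
\end{equation}
It follows from the boundedness of the coefficients assumed in \cite{TK}. When $m=1$ or $n=1$ it holds automatically with $C_0=1$, by the explicit formula for $\boldsymbol\beta^{(k)}$.

\begin{theorem}\label{thm:local}
Let $f$ be admissible for $M=q'(x^*)$, with $f(\sigma)>1$ for some $\sigma\in(0,1)$. For each $C_0$ there are $C,\delta>0$ such that every orbit that satisfies \eqref{tame} and $\|\z_0-\z^*\|\le\delta$ obeys
\[
\|x_k-x^*\|\le C\sigma^k\|\z_0-\z^*\|.
\]
\end{theorem}
\begin{proof}
Take $x^*=0$ and put $d(x)=q(x)-Mx$. Given a small $\varepsilon>0$, choose a ball $B$ about $0$ on which $\|d'\|\le\varepsilon$. On $B$ the map $r$ is bi-Lipschitz. The constants $C_1,C_2$ below do not depend on $\varepsilon$. Since $Aq(x)=Mr(x)+d(x)$,
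\[
Ax_{k+1}=My_k+d(x_k)+\sum_i\beta_i^{(k)}\big(d(x_k)-d(x_{k-i})\big).
\]
If the window lies in $B$, then \eqref{tame} gives $\|Ax_{k+1}-My_k\|\le C_1\varepsilon w_k$, and hence $\|x_{k+1}\|\le C_1w_k$ after enlarging $C_1$. If also $x_{k+1}\in B$, then $\|r_{k+1}-My_k\|\le C_2\varepsilon w_k$. So, as long as $x_0,\dots,x_{K+1}\in B$, Proposition~\ref{prop:est} gives
\[
\|r\|_\sigma\le\Gamma\Big(\sum_{k=0}^m\sigma^{-2k}\|r_k\|^2\Big)^{1/2}+\Gamma C_2\varepsilon\sum_{i=1}^{m+1}\sigma^{-i}\,\|r\|_\sigma .
\]
Fix $\varepsilon$ so that the last term is at most $\frac12\|r\|_\sigma$. This proves the claimed bound for $k\le K+1$, with $C$ independent of $K$. For small $\delta$ it also forces $x_{K+2}\in B$, and we conclude by induction.
\end{proof}

Applied to the tail of a convergent orbit, Theorem~\ref{thm:local} extends to nonlinear $q$ all upper bounds below $1$ in Section~\ref{sec:linear}, under condition \eqref{tame}. For $m=1$ no condition is needed. Thus AA(1) converges locally whenever $q'(x^*)$ is symmetric with spectrum in $(-2,1)$, and $\rho_{\Psi,x^*}\le\lambda/\sqrt{2-\lambda}$ if the spectrum lies in $[-\lambda/2,\lambda]$ with $0<\lambda<1$.

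\subsection{Continuity and differentiability of $\Psi(\z)$ at $\z^*$}
The continuity result of \cite{DH} for linear problems does not extend to any nonlinear map when $m,n\ge2$. The mechanism is the familiar failure of multipoint secant methods on nearly collinear data \cite{OR}.

\begin{theorem}\label{thm:cont}
Let $m\ge2$ and $n\ge2$. The following are equivalent:
\begin{itemize}
\item[(a)] $q$ is affine on a neighborhood of $x^*$;
\item[(b)] $\|\Psi(\z)-\z^*\|\le C\|\z-\z^*\|$ on a neighborhood of $\z^*$;
\item[(c)] $\Psi$ is bounded on a neighborhood of $\z^*$.
\end{itemize}
\end{theorem}
\begin{proof}
The implication (a)$\Rightarrow$(b) is in \cite{DH} and follows from \eqref{step} and $\|y_k\|\le\|r_k\|$. Clearly (b) implies (c).

Suppose that (a) fails. Near $0$ the map $g=q\circ r^{-1}=r^{-1}-\mathrm{id}$ is defined and continuous, and it is not affine on any ball about $0$. So every such ball contains points $u_0,u_1$, with midpoint $u$, for which $2g(u)\ne g(u_0)+g(u_1)$. By continuity we may take $u_0,u_1$ linearly independent. For $0<t<1$, consider the window with residuals $(1-t)u,u_0,u_1,\dots,u_1$. The three distinct points are affinely independent and their hull contains $0$. Every minimizer therefore gives them the total weights $1/t$, $-(1-t)/(2t)$, and $-(1-t)/(2t)$. The next iterate is
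\[
\frac1t\Big(g\big((1-t)u\big)-(1-t)\,\frac{g(u_0)+g(u_1)}2\Big),
\]
which is unbounded as $t\downarrow0$. So (c) fails.
\end{proof}

\begin{remark}
The rank condition in the theorem of \cite{DH} on directional derivatives cannot be dropped either. On $\R^2$ let $r(\xi_1,\xi_2)=\frac12(\xi_1+\xi_1^2,\ \xi_2+\xi_1^3)$, so that $x^*=0$ and $M=\frac12I$. Take the window $h(-1,1)$, $h(0,1)$, $h(1,1)$, with the last point repeated if $m>2$. The combined residual vanishes exactly when the total weights $\alpha_\pm$ of the outer points satisfy $\alpha_+-\alpha_-=-h^{-2}$ and $\alpha_++\alpha_-=h^{-3}$. The next iterate is then $(-1/h,h)$. So $\Psi$ is unbounded as $\z\to\z^*$ along this ray.
\end{remark}

\section{Sharpness for a single initial guess}\label{sec:single}
For $M=\lambda I$, AA($m$) with a single initial guess terminates at $x_2$, so it never follows the spiral \eqref{spiral}. The next two theorems show that the factor $\gamma_m(\lambda)$ nevertheless cannot be improved.

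\begin{theorem}\label{thm:single1}
Let $\lambda<1$, $\lambda\ne0$, and $M=\diag(\lambda,(1-\varepsilon)\lambda,0)$. For every sufficiently small $\varepsilon>0$ there is a single initial guess from which linear AA(1) satisfies
\[
\liminf_{k\to\infty}\|x_k-x^*\|^{1/k}\ge\frac{|\lambda|}{\sqrt{2-\lambda}}-o(1)\qquad(\varepsilon\to0).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:single1}.
\end{proof}

\begin{theorem}\label{thm:singlem}
Let $m\ge1$, $0<\lambda<1$, and $\varepsilon_0>0$. There is a $C^\infty$ gradient map $q$ on $\R^{m+1}$, with $\|q'(x)-\lambda I\|\le\varepsilon_0$ for all $x$ and $q(x)=\lambda x$ near $0$, and there is a single initial guess from which AA($m$) satisfies
\[
\|x_k\|=C\gamma_m(\lambda)^k\qquad\text{for all large }k,
\]
with $C>0$. Every least-squares problem along this sequence has a unique solution.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:singlem}.
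\end{proof}

\begin{corollary}\label{cor:gd}
Fix $0<\mu<L$. Consider the smooth functions $F$, in any dimension, that satisfy $\mu I\preceq\nabla^2F\preceq LI$ and are quadratic near their minimizer. Apply AA($m$) with a single initial guess to $q(x)=x-\nabla F(x)/L$. The supremum of the factors of the sequences that converge to the minimizer is exactly $\gamma_m(1-\mu/L)$, and this exceeds $(L-\mu)/(L+\mu)$.
\end{corollary}
\begin{proof}
The tail of such a sequence is an orbit of a linear problem, so Theorem~\ref{thm:main} gives the upper bound. For the lower bound, use Theorem~\ref{thm:singlem} with $\lambda\uparrow1-\mu/L$ and $\varepsilon_0$ small. The last assertion is in Corollary~\ref{cor:speed}.
\end{proof}

\section{Conclusion}\label{sec:concl}
For symmetric semidefinite iteration matrices, the worst-case factor of AA($m$) is given by an extreme eigenvalue of one Toeplitz matrix of order $m+2$. On ill-conditioned positive semidefinite problems, a fixed window improves the worst-case speed by a factor of at most about two, while the range of convergent step sizes grows linearly with $m$. For the indefinite and nonsymmetric classes of Theorem~\ref{thm:large}, a conformal map gives the limit for large windows.

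Three questions remain open. The first is whether $\gamma_m(\lambda)$ is sharp for linear problems with a single initial guess when $m\ge2$. Our results exclude a square-root gain for general orbits, for $m=1$, and for gradient maps, but they do not settle the question of \cite{LZ} in this remaining case. The second is the exact value of $\rho_m(\Omega)$ at finite $m$ for general $\Omega$. The third is the value of $\rho_{\Psi,x^*}$ for an individual matrix whose dominant eigenvalue has multiplicity at most $m$.

\appendix
\section{Proof of Theorem~\ref{thm:large}}\label{app:large}
Put $N=m+1$ and $\gamma_\Omega=\varphi^{-1}(1)$, and write $\varphi(z)=\sum_{j\ge1}\varphi_jz^j$.

\emph{Upper bound.} The Fej\'er mean $f_N(z)=\sum_{j=1}^N\big(1-\frac j{N+1}\big)\varphi_jz^j$ is an average of the rotations $\varphi(e^{i\theta}z)$ with a nonnegative kernel. It therefore maps $\overline\D$ into the closure of the convex set $\Omega^\circ$, and it is admissible whenever $W(M)\subset\Omega$. If $\gamma_\Omega<\sigma<1$, then $f_N(\sigma)\to\varphi(\sigma)>1$. By Proposition~\ref{prop:est}, $\rho_m(\Omega)\le\sigma$ for large $m$.

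\emph{The interval.} For $\Omega=[a,b]$ the polar is the strip $1/a<\re z<1/b$, and
\[
\varphi(z)=\frac1\alpha\sum_{j\ge1}\frac{\sin j\vartheta_0}{j}\,z^j .
\]
Indeed, $\re\varphi(e^{i\theta})$ equals $1/b$ for $|\theta|<\vartheta_0$ and $1/a$ for $\vartheta_0<|\theta|\le\pi$. For real $z$ the series sums to $\arctan\big(z\sin\vartheta_0/(1-z\cos\vartheta_0)\big)$, which gives the stated formula for $\gamma_\Omega$.

\emph{Reduction of the lower bound.} Fix $0<\rho<\gamma_\Omega$. Let
\[
g(w)=\inf\{s>0:\ w\in s\Omega\}=\sup_{z\in\Omega^\circ}\re(wz)
\]
be the gauge of $\Omega$. It is continuous on $\C$ if $0$ is interior to $\Omega$ (case I), and continuous on $\R$ for the interval (case II). It suffices to find, for all large $N$, distinct nodes $\zeta_1,\dots,\zeta_N$ on the unit circle and weights $\nu_l\ne0$, symmetric under conjugation, with
\begin{equation}\label{quad}
\sum_l\nu_l\zeta_l^{\,j}=\rho^j\quad(1\le j\le N),\qquad \sum_lg(\nu_l)\le1 .
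\end{equation}
For then Lemma~\ref{lem:spiral} applies with $\omega_l=g(\nu_l)/\sum_ig(\nu_i)$ and $\lambda_l=\nu_l/\omega_l\in\Omega$, and it gives $\rho_m(\Omega)\ge\rho$.

\emph{A continuous version of \eqref{quad}.} For a function $S$ define
\[
D_S(\zeta)=\frac{\rho\,S(\rho)}{(\zeta-\rho)S(\zeta)} .
\]
If $\psi(0)=0$, and $\psi$ and $1/S$ are analytic in $\D$ with $\psi/S$ continuous on $\overline\D$, then the mean of $D_S\psi$ over the unit circle is $\psi(\rho)$, by Cauchy's formula. We choose $S$ so that the mean of $g(D_S)$ is less than $1$. Note that $(\zeta-\rho)(1-\rho\zeta)=\zeta|1-\rho\zeta|^2$ on the circle.

In case I, $\Omega^\circ$ is bounded. Choose $t>1$ with $t\varphi(\rho)<1$, and then $s<1$ so that $\psi(z)=\varphi(sz)$ satisfies $\Omega^\circ\subset t\psi(\D)$. By Study's theorem, a conformal map of $\D$ onto a convex domain maps each concentric disk onto a convex domain \cite[Section~2.5]{Duren}. So $\psi(\D)$ is convex, with outer normal $\zeta\psi'(\zeta)$ at $\psi(\zeta)$. For $S(z)=(1-\rho z)\psi'(z)$, the number $D_S(\zeta)$ is a positive multiple of $1/(\zeta\psi'(\zeta))$. Hence $g(D_S)\le t\re(D_S\psi)$, and the mean of $g(D_S)$ is at most $t\psi(\rho)<1$. We may replace $S$ by a Taylor polynomial $S_0$ that is real, has no zeros in $\overline\D$, and keeps this mean below $1$.

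In case II, put $S_0(z)=1-\rho z$ and $Q_\vartheta(z)=1-2z\cos\vartheta+z^2$. For $S=S_0/Q_\vartheta$,
\[
D_S(e^{i\theta})=2\rho S(\rho)\,\frac{\cos\theta-\cos\vartheta}{|1-\rho e^{i\theta}|^2}
\]
is real. When $\vartheta=\vartheta_0$, it is positive where $\re\varphi=1/b$ and negative where $\re\varphi=1/a$. So $g(D_S)=\re(D_S\varphi)$, whose mean is $\varphi(\rho)<1$.

\emph{Discretization.} We use nodes of Szeg\H{o} quadrature type \cite{JNT}. For large $d$, $B(z)=z^dS_0(1/z)/S_0(z)$ is a Blaschke product of degree $d$. On the circle, $\zeta B'/B=|B'|=d+O(1)$ uniformly. The real polynomial $S_0(1+B)$, of degree $d$, thus has $d$ simple zeros on the circle, with gaps $2\pi/d+O(d^{-2})$.

In case I take $d=N$ and $S=S_0$. In case II take $d=N+2$, select a pair of zeros $e^{\pm i\vartheta}$ with $\vartheta\to\vartheta_0$ as $N\to\infty$, and take $S=S_0/Q_\vartheta$. In both cases $p=S(1+B)$ is a real polynomial of degree $N$ with simple zeros $\zeta_1,\dots,\zeta_N$ on the circle. Lagrange interpolation of $z^{j-1}$ at these nodes, evaluated at $\rho$, gives the equations in \eqref{quad} with
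\[
\nu_l=\frac{\rho\,p(\rho)}{(\rho-\zeta_l)\,\zeta_lp'(\zeta_l)}=\big(1+B(\rho)\big)\frac{D_S(\zeta_l)}{|B'(\zeta_l)|}\ne0 .
\]
These weights are real in case II. Since $B(\rho)\to0$, the Riemann sums $\sum_lg(\nu_l)$ converge to the mean of $g(D_S)$ considered above. This proves \eqref{quad} for large $N$.\qed

\section{Proof of Theorem~\ref{thm:single1}}\label{app:single1}
Put $a=\lambda$ and $b=(1-\varepsilon)\lambda$. On the plane of the first two coordinates, consider the symmetric function
\begin{align*}
F(u,v)={}&ab\,(u_1^2v_2^2+u_2^2v_1^2)-a^2(1-a)u_1^2v_1^2-b^2(1-b)u_2^2v_2^2\\
&-(a+b)(a+b-ab)\,u_1u_2v_1v_2 .
\end{align*}
At $\varepsilon=0$ it equals $\lambda^2\big(\det(u,v)^2-(1-\lambda)\ip uv^2\big)$. So, for small $\varepsilon$ and every $v\ne0$, $F(\cdot,v)$ vanishes on exactly two lines. They form angles $\pm\theta_0+o(1)$ with $v$, uniformly in $v$, where $\tan\theta_0=\sqrt{1-\lambda}$.

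\emph{The zero set of $F$ is invariant.} If $u$ and $w$ span the two lines, then
\begin{equation}\label{poncelet}
\ip w{Mu}\,\|v\|^2=\ip w{Mv}\ip v{Mu}.
\end{equation}
To check this, write $u=(1,X_1)$, $w=(1,X_2)$, and $v=(1,Y)$. Then \eqref{poncelet} reads
\[
b\big(1+(1-b)Y^2\big)X_1X_2-abY(X_1+X_2)+a(1-a+Y^2)=0 .
\]
This follows from Vieta's formulas, since $X_1$ and $X_2$ are the roots of
\[
b\big(a-b(1-b)Y^2\big)X^2-(a+b)(a+b-ab)YX+a\big(bY^2-a(1-a)\big).
\]
The finitely many directions $v$ for which a slope is infinite are covered by continuity.

Let $\bar y_k$ denote the planar part of $y_k$. Since $r_{k+1}=M\bar y_k$, we have $y_k=\bar y_k$ for $k\ge2$. Suppose that, for some $k\ge2$, the vectors $\bar y_{k-1}$ and $y_k$ are nonzero and $F(\bar y_{k-1},y_k)=0$. Then $r_k$ and $r_{k+1}$ are linearly independent, so $y_{k+1}$ is nonzero and orthogonal to $M(y_k-\bar y_{k-1})$. By \eqref{orth}, $\ip{y_k}{M\bar y_{k-1}}=\|y_k\|^2$. Hence \eqref{poncelet}, with $u=\bar y_{k-1}$ and $v=y_k$, shows that $w$ is also orthogonal to $M(y_k-\bar y_{k-1})$. Therefore $y_{k+1}$ is parallel to $w$, and $F(y_k,y_{k+1})=0$. By induction this holds at all later steps, and \eqref{orth} gives, uniformly in $k$,
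\[
\frac{\|y_{k+1}\|}{\|y_k\|}=\frac{\ip{y_{k+1}}{My_k}}{\|y_{k+1}\|\,\|y_k\|}=|\lambda|\cos\theta_0+o(1)=\frac{|\lambda|}{\sqrt{2-\lambda}}+o(1).
\]

\emph{The zero set is reached.} Take $r_0=(1,1,\delta)$. Then $r_1=(a,b,0)$ and
\[
y_1=\frac{r_1-sr_0}{1-s},\qquad s=\frac{a(1-a)+b(1-b)}{2-a-b+\delta^2}.
\]
As $\delta$ increases from $0$ to $\infty$, $s$ moves monotonically from $\lambda(1-\varepsilon/2+O(\varepsilon^2))$ to $0$. For small $\varepsilon$ we can therefore arrange that $s=(1-\tau\varepsilon)\lambda$, for any $\tau$ in a given compact subset of $(1/2,\infty)$. Then $\bar y_1=\varepsilon\lambda(\tau,\tau-1)/(1-s)$, so $r_2=O(\varepsilon)$ and $r_2$ is not parallel to $r_1$. Thus $y_2\ne0$, and its direction, which is orthogonal to $r_1-r_2$, tends to that of $(1,-1)$. On the corresponding unit vectors, $F(\bar y_1,y_2)$ tends to a positive multiple of $(2\tau-1)^2-(1-\lambda)$. This changes sign at $\tau=(1+\sqrt{1-\lambda})/2$. By the intermediate value theorem, $F(\bar y_1,y_2)=0$ for some $\delta$.\qed

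\section{Proof of Theorem~\ref{thm:singlem}}\label{app:singlem}
Put $N=m+1$ and $\gamma=\gamma_m(\lambda)$. Call a window of residuals in $\R^N$ \emph{extremal} if it equals a window of \eqref{spiral} up to scaling and an orthogonal map. We construct $q$ so that the first $m$ steps fill a hyperplane, the next step jumps very close to $0$, and the sequence then reaches an extremal window inside the region where $q(x)=\lambda x$.

\emph{Step 1: a criterion for reaching an extremal window.} For $t\in(0,\infty)^m$ put $s_0=1$ and $s_j=(t_1\cdots t_j)^2$. Let $G(t)$ be the matrix with indices $0,\dots,m$ and entries
\[
G_{jj}=s_j,\qquad G_{ij}=s_{\max(i,j)}/\lambda\quad(i\ne j).
\]
For $t^*=(\gamma,\dots,\gamma)$ this is the Gram matrix of $y_0,\dots,y_m$ in \eqref{spiral}. So, for $t$ near $t^*$, $G(t)$ is the Gram matrix of a basis $Y(t)=(Y_0,\dots,Y_m)$ of $\R^N$.

Starting from a window near an extremal one, perform $N$ steps of AA($m$) for $q(x)=\lambda x$. Let $v_0,\dots,v_m$ be the resulting vectors \eqref{yk}, and let $T\in\R^m$ have the entries $\|v_j\|/\|v_{j-1}\|$. Then $T$ depends continuously on the window and is invariant under scaling and orthogonal maps. By \eqref{orth}, the Gram matrix of the $v_j$ is $\|v_0\|^2G(T)$. Hence the new window $(\lambda v_0,\dots,\lambda v_m)$ is extremal if $T=t^*$.

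The map $\Phi_0(t)=T(\lambda Y(t))$ is continuous and fixes $t^*$. It is also injective near $t^*$. Indeed, in the list $Y_0,\dots,Y_m,v_0,\dots,v_m$, any $N$ consecutive vectors form a basis. Each $Y_j$ satisfies $\lambda\ip v{Y_j}=\|v\|^2$ for the $N$ vectors $v$ that follow it, and so is determined by them. Thus $G(\Phi_0(t))$ determines $G(t)$.

By invariance of domain, $\Phi_0$ has a continuous inverse on a small closed ball $\mathcal B$ centered at $t^*$. Let $\mathcal U=\Phi_0^{-1}(\mathcal B)$. Suppose that $\Phi:\mathcal U\to\R^m$ is continuous and differs from $\Phi_0$ by at most the radius of $\mathcal B$. Brouwer's theorem, applied to $\tau\mapsto t^*+\tau-\Phi(\Phi_0^{-1}(\tau))$ on $\mathcal B$, gives $t\in\mathcal U$ with $\Phi(t)=t^*$.

\emph{Step 2: the first $m$ steps.} For small $\varepsilon>0$ let
\[
D=\diag(1,\dots,m,0),\qquad M_\varepsilon=\lambda I-\varepsilon D,\qquad A_\varepsilon=I-M_\varepsilon.
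\]
Let $e$ be the last coordinate vector and $V=e^\perp$. Run AA($m$) for $q(x)=M_\varepsilon x$ from $x_0=(1,\dots,1,0)$.

We claim that, for $j\le m$, both $r_j$ and $y_j$ have the form $\pi(M_\varepsilon)r_0$ with $\pi(1)=1$ and $\deg\pi=j$. Suppose that this holds up to $j-1$. Then $y_{j-1}\ne0$, since $r_0$ has components for $m$ distinct eigenvalues. So $\|y_j\|\le\|r_j\|<\|y_{j-1}\|$, and the weight of $r_j=M_\varepsilon y_{j-1}$ in $y_j$ is nonzero. This proves the claim.

It follows that $r_1,\dots,r_m$ is a basis of $V$ and that $\aff(r_0,\dots,r_m)=V$. Hence $y_m=0$, with unique weights, and the weight $\alpha_m$ of $r_m$ is nonzero. The points $x_0,\dots,x_m$ are distinct and nonzero. Define the flag $V_i=\spn(r_{m-i+1},\dots,r_m)$, $1\le i\le m$.

\emph{Step 3: the jump.} Change the single value $q(x_m)$ to $M_\varepsilon x_m+p$, with $p$ small. This replaces $r_m$ by $r_m-p$. The weights and $y_m$ are smooth functions of $p$, and
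\[
A_\varepsilon x_{m+1}=M_\varepsilon y_m+\alpha_m(p)\,p .
\]
The $e$-component of $y_m$ is $-\alpha_m(p)\ip pe$. Its $V$-component is $O(\|p\|^2)$, because $y_m=O(\|p\|)$ is orthogonal to a hyperplane within $O(\|p\|)$ of $V$. So
\[
A_\varepsilon x_{m+1}=\alpha_m(0)\big(p-\lambda\ip pe\,e\big)+O(\|p\|^2),
\]
and $p\mapsto x_{m+1}$ is a local diffeomorphism at $0$.

Choose the basis $Y(t)$ so that $\spn(Y_1,\dots,Y_j)=V_{N-j}^\perp$ for $1\le j\le m$. This is a Cholesky factorization of $G(t)$, in the order $Y_1,\dots,Y_m,Y_0$, in an orthonormal basis adapted to the flag. In that basis $Y(t)$ is continuous in $t$ and independent of $\varepsilon$. For small $\delta>0$ and $t\in\mathcal U$, choose $p=O(\delta)$, continuously in $t$, so that
\[
(1-\lambda)x_{m+1}=\delta\lambda Y_0(t).
\]

To define $q$ globally, put $\ell=\min_{j\le m}\|x_j\|$. Fix a smooth function $\chi$ that equals $0$ for $\|x\|\le1/4$ and $1$ for $\|x\|\ge1/2$. Let $\eta$ be a smooth bump function that equals $1$ near $x_m$ and whose support avoids $x_0,\dots,x_{m-1}$ and the ball $\|x\|\le\ell/2$. Set
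\[
q(x)=\nabla\Big(\frac\lambda2\|x\|^2-\frac\varepsilon2\,\chi(x/\ell)\,x^TDx+\eta(x)\ip p{x-x_m}\Big).
\]
This map has the required values at $x_0,\dots,x_m$, and $q(x)=\lambda x$ for $\|x\|\le\ell/4$. By scaling, the Hessian of the second term is $O(\varepsilon)$ with a constant independent of $\ell$. The Hessian of the third is $O(\delta)$ for fixed $\varepsilon$. So $\|q'-\lambda I\|\le\varepsilon_0$ if $\varepsilon$ is small and then $\delta$ is small.

\emph{Step 4: the next $m$ steps.} At step $m+j$, $1\le j\le m$, the window holds the old residuals $r_j,\dots,r_m$, of size independent of $\delta$, and the new residuals $r_{m+1},\dots,r_{m+j}$, of size $O(\delta)$. Consider the following recursion, started from $\hat r_0=\lambda Y_0(t)$. Let $\hat y_j$ be the point of least norm in
\begin{equation}\label{hull}
\aff(\hat r_0,\dots,\hat r_{j-1})+V_{N-j},
\end{equation}
let $g_j$ be its summand in $V_{N-j}$, and put
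\begin{equation}\label{limit}
\hat r_j=\lambda\hat y_j+Eg_j,\qquad E=(1-\lambda)M_\varepsilon A_\varepsilon^{-1}-\lambda I=O(\varepsilon).
\end{equation}

If $E$ is replaced by $0$, then $\hat r_j=\lambda Y_j$ for all $j$. To see this, note first that $Y_0,\dots,Y_{j-1}$ are linearly independent modulo $V_{N-j}$. For this it suffices that the matrix $\big(\lambda\ip{Y_i}{Y_l}\big)$, with $1\le i\le j$ and $0\le l<j$, be nonsingular. Subtracting column $0$ from the other columns produces zeros for $1\le l<i$ and the entry $(\lambda-1)s_i$ for $l=i$. So its determinant is $\pm s_j\prod_{i=1}^{j-1}(\lambda-1)s_i\ne0$. By induction, \eqref{hull} is then a hyperplane on which $\ip{Y_j}{\cdot}=s_j=\|Y_j\|^2$, and so $\hat y_j=Y_j$.

The same independence shows that the recursion is well defined and continuous in $(t,E)$ for small $E$. In the adapted basis it depends on $\varepsilon$ only through $E$. Hence $\hat r_j\to\lambda Y_j(t)$ as $\varepsilon\to0$, uniformly on $\mathcal U$.

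Now fix a small $\varepsilon$ and let $\delta\to0$. We show by induction that $r_{m+1+j}/\delta\to\hat r_j$, uniformly on $\mathcal U$. In the least-squares matrix at step $m+j$, divide the differences of new residuals by $\delta$. The resulting matrix converges to one of full rank, whose columns span the directions of \eqref{hull}. So $y_{m+j}/\delta\to\hat y_j$, the weights $\alpha_i$ of the old residuals are $O(\delta)$, and $\delta^{-1}\sum_{\mathrm{old}}\alpha_ir_i\to g_j$. For new points $(1-\lambda)q(x_i)=\lambda r_i$, and for old points $q(x_i)=M_\varepsilon A_\varepsilon^{-1}r_i+O(\delta)$. Therefore $(1-\lambda)x_{m+1+j}/\delta$ tends to the right-hand side of \eqref{limit}. In particular $x_{m+1+j}=O(\delta)$, so $r_{m+1+j}=(1-\lambda)x_{m+1+j}$, and the induction is complete.

\emph{Step 5: conclusion.} From step $2m+1$ on, the whole window lies in the ball where $q(x)=\lambda x$. It stays there because $\|r_{k+1}\|\le\lambda\|r_k\|$. Put $\Phi(t)=T(r_{m+1},\dots,r_{2m+1})$. This map is continuous on $\mathcal U$. By Step 4 it is as close to $\Phi_0$ as we wish, if $\varepsilon$ and then $\delta$ are small enough. Step 1 provides $t$ with $\Phi(t)=t^*$. For this $t$ the window $(r_{2m+2},\dots,r_{3m+2})$ is extremal, and $\|x_k\|=C\gamma^k$ for all $k\ge2m+2$. All windows encountered are affinely independent, so the least-squares solutions are unique.\qed

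\end{document}
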